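\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{problem}[prop]{Problem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\underline{L}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qed}{\hfill{\mbox{Q.E.D.}}\medskip}
\newcommand{\proof}{\noindent{\em Proof: }}

\begin{document}
\title{Geometric Complexity Theory: \\
Separation of the class varieties of $P$ and $NP$, \\
and a counterexample to separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract} \label{sabstract}
Mulmuley and Sohoni \cite{gct1,gct2} formulated $P\neq NP$ in characteristic
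zero as a statement about two orbit closures: the class variety of $NP$ does
not lie in a class variety of $P$ with polynomially related parameters. We
prove this statement, by a reduction to the superpolynomial lower bound for the
permanent obtained in November 2026.

The reduction gives more. The defining equations of three $NP$-hard
hypersurfaces, including the resultant of a system of quadrics, cannot be
approximated by circuits of polynomial size and unrestricted degree. This
remains so if the equation is raised to any power and multiplied by extraneous
factors of any multiplicities, provided the extraneous hypersurface has degree
at most $2^{n^{1-\epsilon}}$.

Our second result is independent of the first. The approach of \cite{gct2} to
the orbit closure of the determinant leads to the conjecture that
$SL_n\times SL_n$ is a separable subgroup of $SL_{n^2}$. We show that this is
false for every $n\ge 15$. The reason is a finiteness theorem for vanishing
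rectangular Kronecker coefficients.

\section{Main results} \label{smain}
The base field is $\C$. A circuit has variables and arbitrary constants as
inputs, and gates $+,-,\times$ of fan-in two. Its degree is not restricted.
For a polynomial $F$, let $L(F)$ be the least number of gates in a circuit for
$F$. The {\em border complexity} $\bL(F)$ is the least $s$ such that $F$ is a
coefficientwise limit of polynomials, in the same variables, with $L\le s$.
Put
\[ \theta(n)=(\log n/\log\log n)^2. \]

Let $V$ be the space of forms of degree $d$ in $l$ variables. For a nonzero
$g\in V$, let $\Delta_V[g]\subseteq P(V)$ be the closure of the $SL_l$-orbit
of the line through $g$.

\subsubsection*{The class varieties of $P$ and $NP$}
Fix $k\ge 2$. Let $X$ be an $n\times kn$ variable matrix with columns
$X_i^j$, where $i\in[n]$ and $j\in[k]$. The form attached to $NP$ in
\cite{gct1} is
\[ E_{n,k}(X)=\prod_{\sigma:[n]\to[k]}
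   \det\big(X_1^{\sigma(1)},\ldots,X_n^{\sigma(n)}\big). \]
Its degree is $nk^n$. The form attached to $P$ is the output $g_m$ of a generic
layered circuit with size parameter $m$, whose coefficients are treated as
further variables. We use only that $L(g_m)$ and the number of variables of
$g_m$ are polynomial in $m$.

\begin{problem} \label{pclass}
{\em ($P$ vs.\ $NP$ in characteristic zero \cite{gct1,gct2})}

Pad $E_{n,k}$ with a power of a new variable $y$ to get a form $f$ in the
space $V$ containing $g_m$. Show that
$\Delta_V[f]\not\subseteq\Delta_V[g_m]$ if $m$ is polynomial in $n$ and $n$ is
large.
\end{problem}

The following solves this problem.

\begin{theorem} \label{tclass} {\em (Separation of class varieties)}

For each $k\ge2$ there is a $c>0$ such that the following holds for all large
$n$. Let $g$ be a form of degree $d\ge nk^n$ in $l$ variables, which include
$y$ and the entries of $X$. If $y^{d-nk^n}E_{n,k}\in\Delta_V[g]$, then
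\[ L(g)+l\ \ge\ \exp(c\,\theta(n)). \]
In particular, for $g=g_m$ the containment forces
$m\ge n^{\Omega(\log n/(\log\log n)^2)}$.
\end{theorem}

An algorithm that decides membership in a hypersurface need not compute its
minimal equation. It may compute a power, or an equation with extraneous
factors, as elimination procedures usually do. So we prove a lower bound that
allows for both.

\begin{defn} \label{dexcess}
Let $P$ be a nonzero polynomial. We call $F$ a {\em multiple of $P$ with excess
at most $D$} if
\[ F=\gamma\, P^{e}\,G_1^{e_1}\cdots G_p^{e_p},\qquad
   \deg G_1+\cdots+\deg G_p\le D, \]
where $\gamma\in\C^*$, $p\ge0$, the $G_j$ are nonzero polynomials, and
$e,e_1,\ldots,e_p$ are positive integers.
\end{defn}
The exponents are not bounded. For irreducible $P$, the definition says that
the hypersurface $F=0$ contains $P=0$, and that its other components have
total degree at most $D$.

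Besides $E_{n,k}$, we consider the resultant $R_n$ of $n+1$ quadratic forms in
$n+1$ variables, which is irreducible, and the knapsack polynomial
\[ K_n(x_1,\ldots,x_n)=\prod_{S\subseteq[n]}\Big(1-\sum_{i\in S}x_i\Big). \]

\begin{theorem} \label{tmultiple} {\em (Equations with extraneous factors)}

For each $k\ge2$ and $0<\epsilon<1$ there is a $c>0$ such that the following
holds for all large $n$. If $F$ is a multiple of $K_n$, of $E_{n,k}$ or of
$R_n$, with excess at most $2^{n^{1-\epsilon}}$, then
\[ \bL(F)\ \ge\ \exp(c\,\theta(n)). \]
\end{theorem}
Thus solvability of a square system of quadrics cannot be decided by testing
whether the output of one small circuit is zero. Corollary~\ref{ctree} gives
the corresponding statement for algorithms that branch.

Let us say where the hardness comes from, and what was known. In November 2026,
Anthropic and OpenAI separated $VP$ from $VNP$ \cite{nov}; see the introduction
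of \cite{raz} for an account. We use the resulting bound for the permanent as a
black box (Theorem~\ref{tperm}). The closest earlier work is \cite{knap}. It
finds the permanent in the squarefree Nullsack and Knapsack polynomials and
deduces superpolynomial circuit lower bounds, so the basic case $F=K_n$ of
Theorem~\ref{tmultiple} should be credited to it. That elimination polynomials
encode counting problems goes back at least to Heintz and Morgenstern
\cite{hm}. Koiran and Perifel \cite{kp} related the hardness of exponential
products to $P$ vs.\ $NP$ over $\C$. B\"urgisser \cite{bur} used limits to
extract factors of polynomial degree regardless of their multiplicity. What we
add is the treatment of extraneous hypersurfaces of nearly exponential degree,
and the consequences for class varieties and resultants.

\subsubsection*{Separability}
Let $H$ be a reductive subgroup of a connected reductive group $G$. A
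$G$-module is {\em admissible} if it contains a nonzero $H$-invariant. The
subgroup is {\em separable} if each nontrivial irreducible $H$-module occurs in
some irreducible $G$-module that is not admissible. Separability of the
stabilizer is a hypothesis in the second fundamental theorem of \cite{gct2}.
That paper conjectures a strong form of it for the image $H$ of
$SL_n\times SL_n$ in $G=SL(\C^n\otimes\C^n)$, and proves the case $n=2$.

Put $N=n^2$. Write a dominant weight of $G$ in terms of fundamental weights as
$\rho=\sum_{i=1}^{N-1}\rho_i\omega_i$, and let $|\rho|=\sum_i i\rho_i$. The
irreducible module $V_\rho$ can be admissible only if $n$ divides $|\rho|$. In
that case the dimension of its space of invariants is the Kronecker coefficient
of $\rho$ and two rectangles with $n$ rows.

\begin{theorem} \label{tsep} {\em (Failure of separability)}

Let $n\ge15$.

\noindent (a) There is a number $b=b(n)$ such that, if $n$ divides $|\rho|$ and
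$V_\rho$ is not admissible, then
\[ \rho_2,\ldots,\rho_{N-2}\le b\qquad\mbox{and}\qquad
   \min(\rho_1,\rho_{N-1})\le b. \]

\noindent (b) For all large $j$, every irreducible $G$-module containing the
$H$-module $\sym^{jn}(\C^n)\otimes 1$ is admissible. Hence $H$ is not separable.
\end{theorem}
Earlier positivity results for rectangular Kronecker coefficients apply after
stretching \cite{bci}, or to shapes with few rows compared with $n$ \cite{ip}.
Part (a) concerns all shapes for a fixed $n$. Its proof combines the standard
semigroup property with a computation of generic stabilizers on flag varieties.

We do not settle the other lower bound conjecture of \cite{gct2}, that the
permanent needs determinants of more than quasi-polynomial size, and we do not
improve the known bound for the permanent. Nor do we construct obstructions;
for the determinant, occurrence obstructions do not exist \cite{bip}. Finally,
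we do not separate $P$ from $NP$ in the Blum--Shub--Smale model. That would
follow from Theorem~\ref{tmultiple} with no bound on the excess.

Section~\ref{sorbit} recalls the facts on border complexity that we need.
Section~\ref{sdegen} reduces Theorem~\ref{tmultiple} to the case of $K_n$, and
Section~\ref{scone} extracts the permanent from a multiple of $K_n$.
Theorems~\ref{tclass} and \ref{tmultiple} are deduced in
Section~\ref{sapplication}. Theorem~\ref{tsep} is proved in
Section~\ref{sseparable}.

\subsubsection*{Notation}
We write $[n]=\{1,\ldots,n\}$, and $x(S)=\sum_{i\in S}x_i$ for a vector $x$. A
property holds at a {\em very general} point of an irreducible variety if it
holds outside a countable union of proper closed subvarieties.

\section{The orbit closure problem and border complexity} \label{sorbit}
A circuit with $s$ gates has degree at most $2^s$. So, in a fixed set of
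variables, the polynomials with $\bL\le s$ form a closed subset of a finite
dimensional space. Therefore a size bound for a continuous operation on
polynomials passes from $L$ to $\bL$. We use this for the following operations.
\begin{enumerate}
\item Multiplication by a scalar adds one gate.
\item Substituting constants for variables is free. Substituting affine forms
in $M'$ variables for $M$ variables adds $O(MM')$ gates.
\item Applying a univariate polynomial of degree $q$ adds $O(q)$ gates.
\item Taking the homogeneous component of degree $q$ multiplies the size by
$O(q^2)$. One computes the components of degree at most $q$ of every gate
\cite{strassen}.
\end{enumerate}

The next fact is implicit in \cite{gct1}.

\begin{prop} \label{porbit}
Let $g$ be a form in $l$ variables, and $h$ a form not involving $y$. If
$y^ah\in\Delta_V[g]$, then $\bL(h)\le L(g)+O(l^2)$.
\end{prop}
\proof An orbit has the same closure in the Zariski and classical topologies.
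So $y^ah$ is a limit of scalar multiples of linear transforms of $g$. Each of
these has a circuit of size $L(g)+O(l^2)$. Now set $y=1$. \qed

We shall use the following theorem without proof. Its border form is quoted
here from \cite[Section 5]{knap}.

\begin{theorem} \label{tperm} {\em (\cite{nov})}
There is a $c_0>0$ such that the $q\times q$ permanent satisfies
$\bL(\perm_q)\ge\exp(c_0\,\theta(q))$ for all large $q$.
\end{theorem}
It is needed only in Section~\ref{sapplication}.

\section{Degenerations of multiples} \label{sdegen}
An extraneous factor may vanish identically on a subspace to which we wish to
restrict. A limit removes this difficulty.

\begin{lemma} \label{ldegen}
Let $F$ be a multiple of $P\in\C[x_1,\ldots,x_M]$ with excess at most $D$.
Let $P'$ be either

\noindent (a) $P\circ\iota$, for an affine map $\iota:\C^{M'}\to\C^M$ with
$M'\le M$ and $P\circ\iota\ne0$, or

\noindent (b) the leading coefficient of $P$ with respect to one variable.

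\noindent Then $P'$ has a multiple $F'$ with excess at most $D$ such that
$\bL(F')\le\bL(F)+O(M^2)$.
\end{lemma}
\proof Factor $F$ as in Definition~\ref{dexcess}.

(a) Choose $v\in\C^M$ with $F(\iota(0)+v)\neq0$. Then $F(\iota(x)+tv)$ is a
nonzero polynomial in $x$ and $t$. Let $t^aF'(x)$ be its lowest term in $t$.
Lowest terms are multiplicative. That of $P(\iota(x)+tv)$ is $P'$. That of
$G_j(\iota(x)+tv)$ is a power of $t$ times a nonzero polynomial in $x$ of degree
at most $\deg G_j$. So $F'$ is a multiple of $P'$ with excess at most $D$. The
size bound holds because $F'=\lim_{t\to0}t^{-a}F(\iota(x)+tv)$.

(b) Let $z$ be the variable, and $z^aF'$ the leading term of $F$ in $z$. Leading
coefficients are multiplicative, and taking them does not raise degrees.
Finally, $F'=\lim_{t\to0}t^aF|_{z=1/t}$. \qed

\begin{prop} \label{preduce}
Fix $k\ge2$. Let $F$ be a multiple of $E_{n,k}$ or of $R_n$ with excess at most
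$D$. Then $K_n$ has a multiple $F'$ with excess at most $D$ such that
$\bL(F')\le\bL(F)+n^{O(1)}$.
\end{prop}
\proof Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and ${\bf 1}$ its
sum. In $E_{n,k}$ substitute
\[ X_i^1=e_i,\qquad X_i^2=e_i-x_i{\bf 1},\qquad
   X_i^j=e_i+z{\bf 1}\quad(j\ge3). \]
We have $\det(I+{\bf 1}u^T)=1+\sum_iu_i$ for every vector $u$. So the factor
indexed by $\sigma$ becomes $1-x(S)+hz$, where $S=\sigma^{-1}(2)$ and $h$ is the
number of $i$ with $\sigma(i)\ge3$. Among the factors with $h=0$, each $S$
occurs exactly once. Hence the leading coefficient of the product in $z$ is a
positive integer times $K_n$. Apply the two parts of Lemma~\ref{ldegen} in turn.

In $R_n$ substitute the following quadrics in $z_0,\ldots,z_n$:
\[ Q_0=z_0\Big(z_0-\sum_{i=1}^nx_iz_i\Big),\qquad
   Q_i=z_i^2-z_iz_0\quad(i\in[n]). \]
The common zeros of $Q_1,\ldots,Q_n$ are the $2^n$ simple points $(1,z)$ with
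$z\in\{0,1\}^n$. By Poisson's formula \cite{gkz}, the resultant becomes a
nonzero constant times $\prod_zQ_0(1,z)=K_n$. Apply Lemma~\ref{ldegen}(a). \qed

\section{The permanent in a tangent cone} \label{scone}
The logarithm of an exponential product is an exponential sum. To make this sum
run over permutations, we pass to the tangent cone at a knapsack instance whose
solutions encode them. The instance must avoid the extraneous hypersurface,
which we do not know. A fixed encoding will not do, because its instances
satisfy linear equations. So we represent each item of the encoding by an
unspecified subset of a block of variables. There are then too many encodings
for the extraneous hypersurface to contain them all.

\begin{lemma} \label{lgrid}
For $1\le u\le m$, let $Z_u\subseteq\C^{n_u}$ be a union of more than $D$
distinct affine hyperplanes. A nonzero polynomial of degree at most $D$ does not
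vanish identically on $Z_1\times\cdots\times Z_m$.
\end{lemma}
\proof Expand the polynomial in the variables of the last block. By induction,
some coefficient is nonzero at a point of $Z_1\times\cdots\times Z_{m-1}$. After
substituting this point we have a nonzero polynomial on $\C^{n_m}$. It has at
most $D$ linear factors, so it does not vanish on all of $Z_m$. \qed

\begin{prop} \label{ptransfer}
Let $q\ge2$, $b\ge1$ and $n\ge q^3b$. If $F$ is a multiple of $K_n$ with excess
at most $2^b-2$, then
\[ \bL(\perm_q)\le Cq^2\,\big(\bL(F)+q^3\big), \]
where $C$ is an absolute constant.
\end{prop}
\proof Write $F=\gamma K_n^eG_1^{e_1}\cdots G_p^{e_p}$. Put
$G_0=G_1\cdots G_p$, so that $\deg G_0\le2^b-2$.

\medskip\noindent{\bf Step 1: The encoding.}
Let $\beta=q^3+1$. Give the triple $u=(i,j,r)\in[q]^3$ the weight
\[ w_u=\frac{\beta^i+\beta^{q+j}}{\beta+\beta^2+\cdots+\beta^{2q}}. \]
When the numerators of distinct triples are added in base $\beta$, there are no
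carries. So a set of triples has total weight $1$ exactly when each $i$ occurs
once as a first coordinate and each $j$ occurs once as a second coordinate.
These are the sets
\[ U(\pi,{\bf r})=\{(i,\pi(i),r_i): i\in[q]\},\qquad
   \pi\in S_q,\quad {\bf r}\in[q]^q. \]

\medskip\noindent{\bf Step 2: An instance off the extraneous hypersurface.}
Partition $[n]$ into blocks $B_u$, $u\in[q]^3$, each of size at least $b$. Let
$Z_u\subseteq\C^{B_u}$ be the union of the hyperplanes $x(J)=w_u$, over all
nonempty $J\subseteq B_u$. These are distinct, and there are at least $2^b-1$ of
them. By Lemma~\ref{lgrid}, there are nonempty sets $J_u\subseteq B_u$ such that
$G_0$ is not identically zero on the affine space
\[ A=\{x\in\C^n: x(J_u)=w_u\mbox{ for all }u\}. \]
The form $x(S)$ is constant on $A$ only if it is a linear combination of the
forms $x(J_u)$. As the $J_u$ are disjoint, this means that $S$ is a union of some
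of them. By Step 1, the factor $1-x(S)$ therefore vanishes identically on $A$
exactly when $S$ is one of the sets
\[ S(\pi,{\bf r})=\bigcup_{u\in U(\pi,{\bf r})}J_u. \]
Since $A$ is irreducible, we can choose $a\in A$ at which $G_0$ and all the
remaining factors of $K_n$ are nonzero.

\medskip\noindent{\bf Step 3: The tangent cone.}
By Newton's identities, the first $q$ power sums of $q$ complex numbers can be
prescribed freely. Choose $c_1,\ldots,c_q$ with
\begin{equation} \label{epower}
\sum_rc_r=1,\qquad \sum_rc_r^h=0\quad(2\le h\le q).
\end{equation}
Let $Y=(Y_{ij})$ be a $q\times q$ variable matrix. Define a vector $v=v(Y)$ of
length $n$ as follows. For each $u=(i,j,r)$, pick one index in $J_u$ and put
$c_rY_{ij}-1/q$ in that position. All other entries are zero.

For $S=S(\pi,{\bf r})$ we have $a(S)=1$, and hence
\[ 1-(a+tv)(S)=t\Big(1-\sum_{i=1}^qc_{r_i}Y_{i\pi(i)}\Big). \]
Evaluated at $a+tv$, every other factor of $K_n$ and every $G_j$ tends to a
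nonzero constant as $t\to0$. It follows that $t^{-e\,q!\,q^q}F(a+tv)$ tends to a
nonzero constant times $\Phi^e$, where
\[ \Phi(Y)=\prod_{\pi\in S_q}\ \prod_{{\bf r}\in[q]^q}
   \Big(1-\sum_{i=1}^qc_{r_i}Y_{i\pi(i)}\Big). \]
For fixed $t$, the substitution costs $O(q^3)$ gates. So
$\bL(\Phi^e)\le\bL(F)+O(q^3)$.

\medskip\noindent{\bf Step 4: The logarithm.}
The component of degree $q$ of the power series $\log\Phi$ is
\[ -\frac1q\sum_{\pi,{\bf r}}\Big(\sum_ic_{r_i}Y_{i\pi(i)}\Big)^q
 = -\frac1q\sum_\pi\sum_{h_1+\cdots+h_q=q}\binom{q}{h_1,\ldots,h_q}
   \prod_{i=1}^q\Big(\sum_rc_r^{h_i}\Big)Y_{i\pi(i)}^{h_i}. \]
By (\ref{epower}), a term vanishes if some $h_i\ge2$. Only
$h_1=\cdots=h_q=1$ remains, so this component is $-(q-1)!\,\perm_q(Y)$.

Since $\Phi(0)=1$, the polynomial
\[ \Psi=-\sum_{h=1}^q\frac{(1-\Phi^e)^h}{h} \]
agrees with $e\log\Phi$ in all degrees up to $q$. Its component of degree $q$ is
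thus $-e(q-1)!\,\perm_q(Y)$, a nonzero multiple of the permanent. The bound
follows from the rules in Section~\ref{sorbit}. \qed

\section{Application in complexity theory} \label{sapplication}
\noindent{\bf Proof of Theorem~\ref{tmultiple}:}
Take $b=\lceil n^{1-\epsilon}\rceil+1$ and $q=\lfloor(n/b)^{1/3}\rfloor$. Then
$2^b-2\ge2^{n^{1-\epsilon}}$ and $n\ge q^3b$. Propositions~\ref{preduce} and
\ref{ptransfer} give
\[ \bL(\perm_q)\le Cq^2\big(\bL(F)+n^{O(1)}\big). \]
Now $\log q=(\epsilon/3+o(1))\log n$, so
$\theta(q)=(\epsilon^2/9+o(1))\,\theta(n)$. Also $\log n=o(\theta(n))$. By
Theorem~\ref{tperm}, any positive $c<c_0\epsilon^2/9$ will do. \qed

\noindent{\bf Proof of Theorem~\ref{tclass}:}
By Proposition~\ref{porbit}, $\bL(E_{n,k})\le L(g)+O(l^2)$. Apply
Theorem~\ref{tmultiple} to $F=E_{n,k}$, with $\epsilon=1/2$. \qed

Next consider a computation tree over $\C$, with operations $+,-,\times$,
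arbitrary constants, and tests for equality with zero. Its {\em generic path} is
the one that answers ``nonzero'' whenever the tested polynomial is not
identically zero. Let $\Sigma$ be the set of inputs that leave this path.

\begin{cor} \label{ctree}
Fix $0<\epsilon<1$. Suppose a computation tree decides whether $n+1$ quadratic
forms in $n+1$ variables have a common nontrivial zero. Then $\Sigma$ is a
hypersurface containing $R_n=0$. If its other components have total degree at
most $2^{n^{1-\epsilon}}$, the tree has depth $\exp(\Omega(\theta(n)))$.
\end{cor}
\proof Let $F$ be the product of the nonzero polynomials tested on the generic
path. Then $\Sigma$ is the zero set of $F$, and $L(F)$ is at most twice the
depth. A general system has no nontrivial zero, so the generic path rejects.
Hence every solvable system lies in $\Sigma$. Since $R_n$ is irreducible, $F$ is
a multiple of $R_n$ with excess at most $2^{n^{1-\epsilon}}$. Apply
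Theorem~\ref{tmultiple}. \qed

\noindent{\bf Remark:} Removing the bound on the excess needs another idea. A
partial derivative of $K_n$ has degree less than $2^n$ and vanishes at every
instance with two or more solutions, so Step 2 cannot avoid it. Moreover, in a
fixed characteristic $p$ the unrestricted statement is false. The Moore
determinant $\det(x_i^{p^j})_{0\le i,j\le n}$, with $x_0=1$, is a nonzero
multiple of $K_n$ and has circuits of polynomial size.

\section{$G$-separability} \label{sseparable}
We now prove Theorem~\ref{tsep}. Fix $n\ge15$ and $N=n^2$. Let $W$ be the space
of $n\times n$ matrices, $G=SL(W)$, and $H$ the group of maps
$X\mapsto AXB^{-1}$ with $A,B\in SL_n$. The scalars in $H$ form the group $Z$ of
$n$th roots of unity. Let $T\subseteq H$ be the group of conjugations by diagonal
matrices. Let $\Lambda$ be the set of dominant weights $\rho$ such that $n$
divides $|\rho|$, that is, such that $Z$ acts trivially on $V_\rho$.

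Let ${\cal F}$ be the variety of complete flags in $W$. By the Borel--Weil
theorem, $V_\rho^*$ is the space of sections of a line bundle ${\cal L}_\rho$ on
${\cal F}$. Since $H$ is reductive, $V_\rho$ is admissible exactly when
${\cal L}_\rho$ has a nonzero invariant section. Sections can be multiplied, so
the admissible weights form a monoid $\Gamma\subseteq\Lambda$.

For $I\subseteq[N-1]$, let ${\cal F}_I$ be the variety of partial flags whose
members have their dimensions in $I$. We call $I$ {\em good} if
$I=\{1,N-1\}$, or if $I=\{i\}$ with $2\le i\le N-2$.

\subsection*{Generic stabilizers}
\begin{lemma} \label{lfree}
Let $3\le i\le N-3$. The stabilizer in $H$ of a very general subspace
$U\subseteq W$ of dimension $i$ is $Z$.
\end{lemma}
\proof A nontrivial linear algebraic group contains a nontrivial element that is
unipotent or of finite order. The elements of $H$ with such an image in $H/Z$
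form countably many conjugacy classes. So it is enough to show the following for
each $g=(A,B)\notin Z$: the codimension in the Grassmannian of the set of
$g$-stable subspaces exceeds the dimension of the conjugacy class of $g$.

The {\em Jordan vector} $(a_\alpha)$ of an operator $A$ is indexed by pairs
$\alpha=(\mu,j)$. Its entry counts the Jordan blocks with eigenvalue $\mu$ and
size at least $j$. The entries add up to the dimension of the space. By the
formula of Frobenius, the intertwiners between operators with Jordan vectors
$(a_\alpha)$ and $(b_\alpha)$ form a space of dimension
$\sum a_\alpha b_\alpha$.

Let $(w_\alpha)$ be the Jordan vector of $g$ on $W$, and let $N-c$ be its largest
entry. This entry is the dimension of an eigenspace
$\{X:AX=X(\lambda B)\}$. Let $(a_\alpha)$ and $(b_\alpha)$ be the Jordan vectors
of $A$ and $\lambda B$. The class of $g$ has dimension
\[ 2N-\sum a_\alpha^2-\sum b_\alpha^2\ \le\ 2N-2\sum a_\alpha b_\alpha=2c. \]
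The class of a nonscalar $n\times n$ matrix has dimension at least $2(n-1)$.
Hence $c\ge n-1\ge14$.

Let $U$ be $g$-stable, with Jordan vector $(u_\alpha)$. Then
$v_\alpha=w_\alpha-u_\alpha\ge0$, so there are finitely many possibilities for
this vector. The stable subspaces with the same Jordan vector as $U$ form a set
of dimension
\[ \dim\Hom_g(U,W)-\dim\Hom_g(U,U)=\sum u_\alpha v_\alpha. \]
Since $\sum u_\alpha=i$ and $\sum v_\alpha=N-i$, its codimension is
\[ \kappa=\sum_{\alpha\neq\beta}u_\alpha v_\beta. \]
We must show that $\kappa>2c$. The expression is symmetric in $u$ and $v$, so we
may assume $3\le i\le N/2$.

\medskip\noindent{\bf Case 1:} $i\le12$.
If $u_\alpha\ge1$, then $v_\alpha\le N-c-1$. Therefore
\[ \kappa=\sum_\alpha u_\alpha(N-i-v_\alpha)\ge i(c+1-i). \]
This gives $\kappa-2c\ge14(i-2)-i(i-1)$, which is positive for $3\le i\le12$.

\medskip\noindent{\bf Case 2:} $i\ge13$.
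Some set $J$ of indices has total $m=\sum_{\alpha\in J}w_\alpha$ with
$c/3\le m\le N/2$. Indeed, if the largest entry is at least $N/2$, take all the
other entries. If it lies between $N/3$ and $N/2$, take it alone. Otherwise add
entries until the total first reaches $N/3$, and take this set or its complement.

Put $u=\sum_{\alpha\in J}u_\alpha$ and $a=\min(i,m)$. Keep only the terms of
$\kappa$ in which exactly one index lies in $J$. This gives
\[ \kappa\ge u(N-i-m+u)+(i-u)(m-u)=im+u(N-2i-2m)+2u^2. \]
As $i,m\le N/2$, we have $N-2i-2m\ge-2a$. Hence
\[ \kappa\ge im-a^2/2\ge im/2\ge13c/6>2c. \]
\qed

\begin{lemma} \label{lfixed}
Let $I$ be good and $\nu\in\Lambda$. Let $y\in{\cal F}_I$ be very general, and
let ${\cal F}_y$ be the fibre of ${\cal F}\to{\cal F}_I$ over $y$. Then the
stabilizer $H_y$ fixes a nonzero section of ${\cal L}_\nu$ on ${\cal F}_y$.
\end{lemma}
\proof Nonzero sections exist because $\nu$ is dominant, and $Z$ fixes all of
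them. So Lemma~\ref{lfree} leaves only three cases. In each, $D$ denotes a
diagonal matrix with distinct, general entries, and $1_n$ the identity matrix.

If $I=\{2\}$, we can move $y$ to the pencil spanned by $1_n$ and $D$. Its singular
members are $n\ge5$ general points of a projective line. Only the identity of
that line preserves them. So $(A,B)\in H_y$ acts on the pencil by a scalar
$\zeta$. Then $A=\zeta B$, and $B$ commutes with $D$. Thus $H_y=ZT$.

If $I=\{N-2\}$, we can move $y$ to the annihilator of such a pencil under the
trace form. Again $H_y=ZT$.

If $I=\{1,N-1\}$, we can move $y$ to the flag
$\C1_n\subset\{X:\tr(DX)=0\}$, with $D$ general subject to $\tr D=0$. An element
of $H_y$ satisfies $A=\zeta B$ and $BDB^{-1}=\mu D$. Since $\tr D^2$ and
$\tr D^3$ are nonzero, $\mu=1$. Once more $H_y=ZT$.

In all three cases, $W$ has a basis adapted to $y$ that consists of $n$ diagonal
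matrices and the matrix units $e_{ab}$ with $a\neq b$. One successive quotient of
the flag $y$ receives all these matrix units, together with $n-2\ge1$ diagonal
matrices. So for each $j\in[N-1]$ we can choose $j$ basis vectors such that
\begin{enumerate}
\item their span contains, or is contained in, each member of $y$, and
\item $e_{ab}$ is chosen exactly when $e_{ba}$ is.
\end{enumerate}
Let $p_j\in\wedge^jW^*$ be the corresponding Pl\"ucker coordinate. It is a
section of ${\cal L}_{\omega_j}$. By the first property it is not identically zero
on ${\cal F}_y$, and by the second it is $T$-invariant. Since ${\cal F}_y$ is
irreducible, $\prod_jp_j^{\nu_j}$ is the required section. \qed

\subsection*{From fixed vectors to invariants}
The following is a standard form of descent. We include the proof.

\begin{lemma} \label{ldescent}
Let ${\cal E}$ be an $H$-equivariant vector bundle on an irreducible $H$-variety
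$Y$. Suppose $H_y$ fixes a nonzero vector of ${\cal E}_y$ for very general $y$.
Then ${\cal E}$ has a nonzero invariant rational section.
\end{lemma}
\proof The condition on $y$ is constructible and $H$-invariant, so it holds on a
dense invariant open set. By Rosenlicht's theorem \cite{pv}, we may replace $Y$
by a smaller such set that has a geometric quotient $Y\to Y/H$. After shrinking
again, there is an irreducible locally closed subvariety $C\subseteq Y$ that is
finite and surjective over $Y/H$.

In characteristic zero, a map with constructible graph is regular on a dense open
set. So the subspaces ${\cal E}_z^{H_z}$, $z\in C$, form a subbundle over a dense
open part of $C$. After a last shrinking, this subbundle has a nowhere zero
section $v$ on $C$. For a regular function $\phi$ on $C$, put
\[ s_\phi(y)=\sum_{z\in C\cap Hy}\phi(z)\,h_zv(z),\qquad
   \mbox{where } h_z\in H \mbox{ and } h_zz=y. \]
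This does not depend on the choice of the $h_z$. It is $H$-invariant and has a
constructible graph, so it defines an invariant rational section.

Choose $\phi$ to separate the points of a general fibre of $C\to Y/H$, and let
$m$ be their number. By the Vandermonde determinant,
$s_1,s_\phi,\ldots,s_{\phi^{m-1}}$ do not all vanish at a general $y$. So one of
them is a nonzero rational section. \qed

\begin{prop} \label{pshift}
(a) Each $\omega_i$ has a positive multiple in $\Gamma$.

\noindent (b) Let $I$ be good and $\nu\in\Lambda$. There is an
$\eta\in\sum_{i\in I}\N\omega_i$ such that both $\eta$ and $\nu+\eta$ lie in
$\Gamma$.
\end{prop}
\proof An $H$-stable effective divisor on ${\cal F}_I$ is the divisor of a section
of some ${\cal L}_\eta$, with $\eta\in\sum_{i\in I}\N\omega_i$. This section is
invariant, because $H$ has no nontrivial characters.

(a) For $i=1$ and $i=N-1$, use the determinant. For the other $i$, there is no
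dense orbit on the Grassmannian ${\cal F}_{\{i\}}$. Indeed,
$\dim H=2N-2<i(N-i)$ if $3\le i\le N-3$. If $i=2$ or $i=N-2$, a general orbit has
dimension $2N-2-(n-1)<2(N-2)$. By Rosenlicht's theorem there is a nonconstant
invariant rational function. Apply the preceding remark to its polar divisor.

(b) Let ${\cal E}$ be the direct image of ${\cal L}_\nu$ on ${\cal F}_I$. Its fibre
at $y$ is the space of sections of ${\cal L}_\nu$ on ${\cal F}_y$. By
Lemmas~\ref{lfixed} and \ref{ldescent}, it has a nonzero invariant rational
section $s$. The polar divisor of $s$ is the divisor of an invariant section
$\tau$ of some ${\cal L}_\eta$. Then $\tau s$ has no poles, so it gives a nonzero
invariant section of ${\cal L}_{\nu+\eta}$ on ${\cal F}$. \qed

\noindent{\bf Proof of Theorem~\ref{tsep}:}
(a) Choose a positive multiple $M$ of $n$ with $M\omega_i\in\Gamma$ for all $i$.
Every $\rho\in\Lambda$ has the form $\nu+\sum_ik_iM\omega_i$, with $k_i\ge0$,
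where $\nu$ lies in the finite set
\[ \Lambda_0=\{\nu\in\Lambda:\nu_i<M\mbox{ for all }i\}. \]
For each $\nu\in\Lambda_0$ and each good $I$, take $\eta=\eta(\nu,I)$ from
Proposition~\ref{pshift}. Then
\[ \nu+M\eta=(\nu+\eta)+(M-1)\eta\in\Gamma. \]
Let $b$ bound all coordinates of these finitely many weights $\nu+M\eta$.

Suppose there is a good $I$ with $\rho_i>b$ for all $i\in I$. Since $\eta$ is
supported on $I$, the difference $\rho-(\nu+M\eta)$ is a nonnegative integer
combination of the $M\omega_i$. Hence $\rho\in\Gamma$. This proves (a).

(b) Suppose $V_\rho$ contains $\sym^{jn}(\C^n)\otimes1$ and is not admissible. The
group $Z$ acts trivially on this submodule, so $\rho\in\Lambda$. By (a), $\rho$
equals $\nu+a\omega_1$ or $\nu+a\omega_{N-1}$, where $a\ge0$ and $\nu$ belongs to
a finite set of dominant weights depending only on $n$. Thus $V_\rho$ is a
submodule of $V_\nu\otimes\sym^a(W)$ or of $V_\nu\otimes\sym^a(W^*)$.

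Write $W=\C^n\otimes\C^n$ again. By Cauchy's formula, every irreducible
$H$-submodule of $\sym^a(W)$ or $\sym^a(W^*)$ has the form $S\otimes S$, for an
irreducible $SL_n$-module $S$. So, for some such $S$ and some irreducible
$H$-submodule $S'\otimes S''$ of $V_\nu$,
\[ \sym^{jn}(\C^n)\subseteq S'\otimes S\qquad\mbox{and}\qquad
   1\subseteq S''\otimes S. \]
The second inclusion forces $S\cong(S'')^*$. The first then gives
\[ \dim\sym^{jn}(\C^n)\le\dim S'\cdot\dim S''\le\dim V_\nu. \]
As $\nu$ lies in a finite set, this bounds $j$. \qed

\end{document}
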